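\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\id}{id}

\begin{document}
\title[Kalmbach extensions and transitive lattices]{Generic representations embed
Kalmbach extensions into the Hilbert lattice and classify the countable
transitive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Morphisms of effect algebras from the Kalmbach extension $K(L)$ of a bounded
lattice $L$ to the lattice of closed subspaces of $\ell^2$ correspond to
bound-preserving isotone maps on $L$. We prove that, for countable $L$, a Baire
generic morphism is an embedding of orthomodular lattices. Using these
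morphisms, we prove that a countable bounded lattice is isomorphic to a
transitive lattice of subspaces of $\ell^2$ if and only if it is not the union
of a proper principal ideal and a proper principal filter.
\end{abstract}

\maketitle

\section{Introduction}

The following theorem is due to Kalmbach \cite{Kal}.

\begin{theorem}\label{thm:kalmbach}
For each bounded lattice $L$, the finite chains of even cardinality in $L$ form
an orthomodular lattice $K(L)$ that contains a copy of $L$ as a sublattice.
\end{theorem}

Mayet and Navara \cite{MN} extended the construction to posets, and Harding
\cite{Har04} showed that it yields the free orthomodular poset over a bounded
poset. Jen\v ca \cite{Jen} identified the algebras of the resulting monad with
effect algebras, the structure map being the alternating sum along a chain.
We apply this description to two problems about the lattice $\Cl(H)$ of closed
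subspaces of a separable infinite-dimensional Hilbert space $H$.

The first problem, posed by Harding and Wang \cite[Section 5]{HW}, asks which
orthomodular lattices embed into a Hilbert lattice. Several obstructions are
known, such as the orthoarguesian laws, but they report few positive results
beyond projection lattices of von Neumann algebras and an example of Bruns and
Roddy \cite{BR}. They illustrate the problem with the horizontal sum of $2^3$
and $2^2$ and with chains and loops of eight-element blocks.

The second problem goes back to Halmos \cite{Hal} and asks which lattices can be
realized as \emph{transitive} lattices of subspaces, that is, so that only the
scalar operators leave all the subspaces invariant. Halmos found an example with
seven elements, Harrison, Radjavi and Rosenthal \cite{HRR} found one with six,
and further atomic examples are due to Harrison \cite{Hrs}. Partial results on
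five elements are in \cite{HLR,DWY}; that case is listed as open in \cite{EW}.
We know of no published characterization, even for finite lattices.

Here we solve the first problem for countable Kalmbach extensions and the second
for all countable lattices. Theorem~\ref{thm:embedding} says that $K(L)$ embeds
into $\Cl(H)$ as an orthomodular lattice whenever $L$ is countable. This covers
all the chains of blocks and the loops of even order at least six; loops of odd
order are not treated. Theorem~\ref{thm:uncountable} shows that countability
cannot be dropped. Theorem~\ref{thm:transitive} says that a countable lattice
has a transitive realization in $\Cl(H)$ exactly when it is not the union of a
proper principal ideal and a proper principal filter.

The idea taken from \cite{Har04,Jen} is that a morphism of effect algebras
$K(L)\to\Cl(H)$ is nothing more than an isotone map on $L$, evaluated by
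alternating sums. The orthogonality relations of $K(L)$ are thereby replaced by
inclusions, and inclusions survive non-unitary deformations. This leaves enough
freedom for a category argument. The other ingredients also have precedents.
Witnesses for joins are adjoined one at a time in Whitman's representation
theorem \cite{Whi}, Baire generic operators are studied in \cite{EM}, and
Lemma~\ref{lem:free} uses the standard degeneration of a module into the sum of
a submodule and the quotient. The necessity of the condition in
Theorem~\ref{thm:transitive} is the known construction of rank one operators,
see \cite{Lon}.

\section{Preliminaries}

\subsection{Lattices}

All lattices are bounded, with $0\neq1$, and finite lattices count as countable.
Unless stated otherwise, sublattices and embeddings respect the bounds. Nothing
is required of infinite joins and meets. The dual of $L$ is denoted by $L^\op$.

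\begin{definition}
A lattice $L$ is \emph{weakly split} if there are $n\neq0$ and $m\neq1$ in $L$
such that every $s\in L$ satisfies $n\leq s$ or $s\leq m$.
\end{definition}

The two alternatives need not exclude each other. Thus $L$ is not weakly split
if and only if
\begin{equation}\label{eq:nonsplit}
\text{for all $n\neq0$ and $m\neq1$ there is $s\in L$ with $n\nleq s$ and
$s\nleq m$.}
\end{equation}
Such an $s$ differs from $0$ and $1$. Condition (\ref{eq:nonsplit}) is
self-dual, and it fails in the two-element lattice.

\subsection{Hilbert lattices}

Hilbert spaces are complex, and inner products are linear in the first variable.
The closed subspaces of a Hilbert space $V$ form an orthomodular lattice
$\Cl(V)$. We write $p_M$ for the orthogonal projection onto $M$, and
$N\ominus M=N\cap M^\perp$ when $M\subseteq N$. The letter $H$ always denotes a
fixed separable infinite-dimensional Hilbert space.

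An orthomodular lattice is an effect algebra whose partial sum $\oplus$ is the
join of orthogonal elements. A map between orthomodular lattices is a
\emph{morphism of effect algebras} if it preserves $1$, orthogonality and
$\oplus$. Such a map is isotone and preserves orthocomplements, but it need not
preserve other joins.

For $\mathcal F\subseteq\Cl(V)$, let $\Alg\mathcal F$ be the algebra of bounded
operators that leave every member of $\mathcal F$ invariant. The family
$\mathcal F$ is \emph{transitive} if $\Alg\mathcal F$ consists of the scalar
multiples of the identity.

\subsection{Kalmbach extensions}

The elements of $K(L)$ are the chains $C=[x_1<\dots<x_{2k}]$ in $L$, where
$k\geq0$. Two-element chains are called \emph{intervals}, and the
\emph{intervals of $C$} are the chains $[x_{2i-1}<x_{2i}]$. For intervals,
$[a<b]\leq[c<d]$ means that $c\leq a$ and $b\leq d$. In general, $C\leq D$ means
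that each interval of $C$ is below an interval of $D$. The orthocomplement of
$C$ is its symmetric difference with $\{0,1\}$. The embedding of
Theorem~\ref{thm:kalmbach} sends $0$ to the empty chain and $x\neq0$ to $[0<x]$.

\begin{theorem}[\cite{Har04,Jen}]\label{thm:monad}
Let $\rho:L\to\Cl(V)$ be an isotone map that preserves $0$ and $1$. Then
$$
\hat\rho\bigl([x_1<\dots<x_{2k}]\bigr)=
\bigoplus_{i=1}^k\bigl(\rho(x_{2i})\ominus\rho(x_{2i-1})\bigr)
$$
defines the unique morphism of effect algebras $\hat\rho:K(L)\to\Cl(V)$ that
extends $\rho$.
\end{theorem}

In the language of \cite{Jen}, $\hat\rho$ is $K(\rho)$ followed by the structure
map of the algebra $\Cl(V)$.

We also need the known description of joins in $K(L)$. Call $[a<b]$ and $[c<d]$
\emph{separated} if $b<c$ or $d<a$.

\begin{lemma}\label{lem:joins}~
\begin{enumerate}
\item[(a)] If $[a<b]$ and $[c<d]$ are not separated, then their join is
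$[a\wedge c<b\vee d]$.
\item[(b)] The union of finitely many pairwise separated intervals is an element
of $K(L)$ with exactly these intervals, and it is their join.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The interval $[a\wedge c<b\vee d]$ is an upper bound. Let $D$ be another
one. Distinct intervals of $D$ are separated, and intervals lying below
separated intervals are separated. Hence $[a<b]$ and $[c<d]$ lie below the same
interval of $D$, and so does $[a\wedge c<b\vee d]$.

(b) The relation $b<c$ between $[a<b]$ and $[c<d]$ orders the given intervals
linearly. The assertion now follows from the definition of the order of $K(L)$.
\end{proof}

So $C\vee D$ can be computed by \emph{merging}. List the intervals of $C$ and of
$D$. While two entries of the list are not separated, replace them by their
join. Then take the union of the list. In particular, $K(L_0)$ is a subalgebra
of $K(L)$ for every sublattice $L_0$ of $L$.

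\section{The space of representations}

Let $L$ be a countable lattice. A \emph{representation} of $L$ is an isotone map
$\rho:L\to\Cl(H)$ with $\rho(0)=0$ and $\rho(1)=H$. By Theorem~\ref{thm:monad},
the set $R(L)$ of representations is in bijection with the set of morphisms of
effect algebras $K(L)\to\Cl(H)$.

We give $R(L)$ the weakest topology in which all the maps
$\rho\mapsto p_{\rho(x)}\xi$, for $x\in L$ and $\xi\in H$, are norm continuous.
The unit ball of the operators on $H$ is a Polish space in the strong operator
topology, and $R(L)$ is a closed subset of a countable power of this ball. Hence
$R(L)$ is a nonempty Polish space. A property holds for a \emph{generic} $\rho$
if it holds on a countable intersection of dense open subsets of $R(L)$. By
Baire's theorem, such an intersection is dense.

The formula $\rho^\perp(x)=\rho(x)^\perp$ defines a homeomorphism
$R(L)\to R(L^\op)$, which allows us to dualize generic properties.

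A base of neighbourhoods of $\rho$ is formed by the sets
$$
U(\rho,F,W,\delta)=\bigl\{\sigma\in R(L):
\|(p_{\sigma(x)}-p_{\rho(x)})p_W\|<\delta\text{ for all }x\in F\bigr\},
$$
where $F\subseteq L$ is finite, $W\subseteq H$ is a finite-dimensional subspace
and $\delta>0$. Enlarging $F$ or $W$ makes the neighbourhood smaller.

\begin{definition}
An \emph{$(F,W)$-deformation} of $\rho$ is a family $(\rho_t)_{t>0}$ in $R(L)$
with the following property. For every $x\in F\setminus\{1\}$ there is a closed
subspace $G_x$, orthogonal to $W$ and to $\rho(x)$, such that $p_{\rho_t(x)}$
converges in norm to $p_{\rho(x)\oplus G_x}$ as $t\to0$.
\end{definition}

For such a family, $p_{\rho_t(x)}p_W\to p_{\rho(x)}p_W$ for all $x\in F$.
Therefore $\rho_t\in U(\rho,F,W,\delta)$ for all sufficiently small $t$.
Convergence will always be checked by the following consequence of the
Gram--Schmidt process. If finitely many vectors converge to linearly independent
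vectors, then the projections onto their spans converge in norm to the
projection onto the span of the limits.

\begin{definition}
A representation $\rho$ is \emph{free} if there are linearly independent vectors
$e_1,\dots,e_k\in H$ and elements $z_1,\dots,z_k\in L\setminus\{0,1\}$ such that
$$
\rho(x)=\spn\{e_i:z_i\leq x\}\quad\text{for all }x\neq1.
$$
\end{definition}

The vectors $e_i$ need not be orthogonal, and $k=0$ is allowed.

\begin{lemma}\label{lem:free}
The free representations are dense in $R(L)$.
\end{lemma}
\begin{proof}
Let $U(\rho,F,W,\delta)$ be given. For each $z\in F\setminus\{0,1\}$ choose a
basis of $p_{\rho(z)}W$ and label its members by $z$. Let $v_1,\dots,v_k$ be the
list of all these vectors, with labels $z_1,\dots,z_k$. Define $\sigma\in R(L)$
by $\sigma(x)=\spn\{v_i:z_i\leq x\}$ for $x\neq1$. For $x\in F$ we have
$p_{\rho(x)}W\subseteq\sigma(x)\subseteq\rho(x)$, and hence
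$p_{\sigma(x)}p_W=p_{\rho(x)}p_W$. Thus
$U(\sigma,F,W,\delta)=U(\rho,F,W,\delta)$.

Choose orthonormal vectors $g_1,\dots,g_k$ that are orthogonal to $W$ and to all
$v_i$. For $t>0$, the formula
$$
\sigma_t(x)=\spn\{v_i+tg_i:z_i\leq x\}\qquad(x\neq1)
$$
defines a free representation. It remains to see that $(\sigma_t)$ is an
$(F,W)$-deformation of $\sigma$.

Fix $x\neq1$ and put $J=\{i:z_i\leq x\}$. Define $\alpha,\beta:\CC^J\to H$ by
$\alpha(c)=\sum c_iv_i$ and $\beta(c)=\sum c_ig_i$. Extend a basis $B_0$ of
$\ker\alpha$ to a basis $B_0\cup B_1$ of $\CC^J$. Then $\sigma_t(x)$ is spanned
by the vectors $\beta(c)$ for $c\in B_0$ and $\alpha(c)+t\beta(c)$ for
$c\in B_1$. Their limits as $t\to0$ are linearly independent and span
$\sigma(x)\oplus\beta(\ker\alpha)$.
\end{proof}

To prove that a set $O\subseteq R(L)$ is dense, it therefore suffices to take a
free $\rho$, a finite $F$ and a finite-dimensional $W$, and to find an
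$(F,W)$-deformation of $\rho$ that lies in $O$ for small $t$. In doing so we may
enlarge $F$ and $W$. We always assume that $W$ contains $e_1,\dots,e_k$, so that
$\rho(x)\subseteq W$ for all $x\neq1$.

\section{Embeddings of Kalmbach extensions}

\begin{lemma}\label{lem:merge}
Let $L$ be a countable lattice, and let $a<b$ and $c<d$ be elements of $L$ with
$b\nleq c$ and $d\nleq a$. Then a generic $\rho\in R(L)$ satisfies
\begin{equation}\label{eq:merge}
\rho(b\vee d)\ominus\rho(c)\subseteq
\bigl(\rho(b)\ominus\rho(a)\bigr)\vee\bigl(\rho(d)\ominus\rho(c)\bigr).
\end{equation}
\end{lemma}
\begin{proof}
For $v\in H$ and $\varepsilon>0$, let $O(v,\varepsilon)$ be the set of all
$\rho$ for which there are $\xi,\eta\in H$ with
$$
\bigl\|(p_{\rho(b\vee d)}-p_{\rho(c)})v-(p_{\rho(b)}-p_{\rho(a)})\xi
-(p_{\rho(d)}-p_{\rho(c)})\eta\bigr\|<\varepsilon.
$$
This set is open. If $\rho\in O(v,1/j)$ for all $j\geq1$ and all $v$ in a
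countable dense subset of $H$, then (\ref{eq:merge}) holds. So we need only show
that $O(v,\varepsilon)$ is dense.

Let $\rho$ be free, and let $F$ and $W$ be given, with $v\in W$. Put
$u=(p_{\rho(b\vee d)}-p_{\rho(c)})v$ and choose a unit vector $g\perp W$. For
$x\neq1$ define
$$
\rho_t(x)=
\begin{cases}
\rho(x)&\text{if }b\nleq x\text{ and }d\nleq x,\\
\rho(x)+\CC g&\text{if }b\leq x\text{ and }d\nleq x,\\
\rho(x)+\CC(g+tu)&\text{if }b\nleq x\text{ and }d\leq x,\\
\rho(x)+\CC g&\text{if }b\leq x\text{ and }d\leq x.
\end{cases}
$$
In the last case $u\in\rho(x)$, so $\rho_t(x)$ contains both $g$ and $g+tu$.
Hence $\rho_t$ is isotone, and $(\rho_t)$ is an $(F,W)$-deformation of $\rho$.

Neither $a$ nor $c$ is above $b$ or $d$. Thus $\rho_t(a)=\rho(a)$ and
$\rho_t(c)=\rho(c)$, and consequently
$$
g\in\rho_t(b)\ominus\rho_t(a),\qquad g+tu\in\rho_t(d)\ominus\rho_t(c).
$$
So $u$ lies in the sum of these two subspaces. Since $v\perp g$, we also have
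$(p_{\rho_t(b\vee d)}-p_{\rho_t(c)})v=u$. Therefore
$\rho_t\in O(v,\varepsilon)$ for every $t>0$.
\end{proof}

\begin{theorem}\label{thm:embedding}
Let $L$ be a countable lattice. For a generic $\rho\in R(L)$, the map
$\rho:L\to\Cl(H)$ is an embedding of lattices and $\hat\rho:K(L)\to\Cl(H)$ is an
embedding of orthomodular lattices.
\end{theorem}
\begin{proof}
There are only countably many quadruples $(a,b,c,d)$, so a generic $\rho$
satisfies all the instances of (\ref{eq:merge}). The instances with $a=c=0$ show
that $\rho$ preserves joins. Applying this to $L^\op$ and $\rho^\perp$, we see
that a generic $\rho$ preserves meets as well.

Let $x\nleq y$. The set of all $\rho$ with $\rho(x)\nsubseteq\rho(y)$ is open.
It is also dense. Indeed, given a free $\rho$ and given $F$ and $W$, add a unit
vector $g\perp W$ to all $\rho(s)$ with $x\leq s$. This is a constant
$(F,W)$-deformation in which $g$ belongs to the subspace at $x$ but not to the
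subspace at $y$. Hence a generic $\rho$ is a lattice embedding.

Fix a lattice embedding $\rho$ that satisfies all the instances of
(\ref{eq:merge}). We claim that, whenever $[a<b]$ and $[c<d]$ are not separated,
\begin{equation}\label{eq:intervals}
\hat\rho\bigl([a<b]\bigr)\vee\hat\rho\bigl([c<d]\bigr)=
\hat\rho\bigl([a\wedge c<b\vee d]\bigr).
\end{equation}
If $b=c$, then (\ref{eq:intervals}) is the telescoping identity
$$
\bigl(\rho(b)\ominus\rho(a)\bigr)\oplus\bigl(\rho(d)\ominus\rho(b)\bigr)
=\rho(d)\ominus\rho(a),
$$
and the case $d=a$ is symmetric. Otherwise $b\nleq c$ and $d\nleq a$. Put
$N=\rho(b\vee d)$. By (\ref{eq:merge}), and by (\ref{eq:merge}) with the two
intervals interchanged, the left-hand side of (\ref{eq:intervals}) contains
$$
\bigl(N\ominus\rho(a)\bigr)\vee\bigl(N\ominus\rho(c)\bigr)
=N\ominus\bigl(\rho(a)\cap\rho(c)\bigr)=N\ominus\rho(a\wedge c).
$$
This is the right-hand side. The opposite inclusion holds because $\hat\rho$ is
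isotone, and the claim is proved.

Now let $C,D\in K(L)$ and compute $C\vee D$ by merging. Consider the join in
$\Cl(H)$ of the images under $\hat\rho$ of the intervals on the list. At the
start it equals $\hat\rho(C)\vee\hat\rho(D)$, and at the end it equals
$\hat\rho(C\vee D)$. By (\ref{eq:intervals}), it never changes. So $\hat\rho$
preserves joins. By Theorem~\ref{thm:monad} it preserves orthocomplements, and
hence also meets.

Since $\rho$ is injective, $\hat\rho$ sends no nonempty chain to $0$. If
$\hat\rho(C)=\hat\rho(D)$, then $\hat\rho$ sends
$(C\vee D)\wedge(C\wedge D)^\perp$ to $0$, so this element is $0$. By
orthomodularity, $C\vee D=C\wedge D$, that is, $C=D$.
\end{proof}

\begin{corollary}
For every lattice $L$, of any cardinality, $K(L)$ satisfies all the universal
sentences in the language of ortholattices that hold in $\Cl(H)$. In particular,
$K(L)$ satisfies the orthoarguesian laws.
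\end{corollary}
\begin{proof}
A finite subset of $K(L)$ lies in the subalgebra $K(L_0)$ for some countable
sublattice $L_0$ of $L$, and $K(L_0)$ embeds into $\Cl(H)$.
\end{proof}

Let us return to the examples of Harding and Wang. The blocks of $K(L)$
correspond to the maximal chains of $L$, see \cite{Har91}. Take elements
$x_0,\dots,x_k$, let $x_i<x_j$ when $i$ is even and $|i-j|=1$, and add bounds.
The Kalmbach extension of this lattice is the chain of $k$ blocks with three
atoms each. If $k\geq6$ is even and we identify $x_k$ with $x_0$, we again get a
lattice, and its Kalmbach extension is the loop of order $k$. Hence all these
chains and loops embed into $\Cl(H)$. The horizontal sum of $2^3$ and $2^2$ is
the Kalmbach extension of the pentagon; this one case also follows from the
classical theorem of F. and M. Riesz on the Hardy space.

The next argument is of the kind used by Wehrung \cite{Weh} for lattices with
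continuity conditions.

\begin{theorem}\label{thm:uncountable}
There is a lattice $L$ of cardinality $\aleph_1$ such that $K(L)$ does not embed
into $\Cl(V)$ for any Hilbert space $V$, even as a lattice without bounds.
\end{theorem}
\begin{proof}
Let $L$ consist of the ordinals $\alpha\leq\omega_1$ and of one more element $b$
that is comparable only with $0$ and $\omega_1$. For $0<\alpha<\omega_1$ put
$$
A_\alpha=[0<\alpha],\qquad C_\alpha=[\alpha+1<\omega_1],\qquad B=[0<b].
$$
The $A_\alpha$ increase and the $C_\alpha$ decrease. By Lemma~\ref{lem:joins},
$A_{\alpha+1}\vee C_\alpha=1$ and $A_\alpha\vee C_\alpha=
[0<\alpha<\alpha+1<\omega_1]$. The atom $B$ is not below the latter chain, so
$B\wedge(A_\alpha\vee C_\alpha)=0$.

Suppose that $\phi:K(L)\to\Cl(V)$ is injective and preserves joins and meets.
Passing to $\phi(1)\ominus\phi(0)$, we may assume that $\phi$ preserves the
bounds. The union of an increasing $\omega_1$-sequence of closed subspaces is
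closed, because each of its countable subsets lies in a single term. Hence, for
$M=\bigcap_\alpha\phi(C_\alpha)$, we have
$M^\perp=\bigcup_\alpha\phi(C_\alpha)^\perp$. For the same reason,
$N=\bigcup_\alpha(\phi(A_\alpha)\vee M)$ is closed.

A vector orthogonal to $N$ is orthogonal to $M$, hence to some $\phi(C_\alpha)$.
It is also orthogonal to $\phi(A_{\alpha+1})$, so it is zero. Thus $N=V$. A
nonzero vector of $\phi(B)$ therefore lies in
$\phi(A_\alpha)\vee\phi(C_\alpha)$ for some $\alpha$. This contradicts
$B\wedge(A_\alpha\vee C_\alpha)=0$.
\end{proof}

\section{Transitive lattices}

Throughout this section $L$ is a countable lattice. We write $\Alg\rho$ for
$\Alg\rho(L)$, and call $\rho$ transitive if $\rho(L)$ is. Let $\mathcal B$ be
the closed unit ball of the operators on $H$ with the weak operator topology, in
which it is compact. For a map $\kappa:L\to L$, put
$$
\mathcal A_\kappa(\rho)=\bigl\{T\in\mathcal B:
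T\rho(s)\subseteq\rho(\kappa(s))\text{ for all }s\in L\bigr\}.
$$
Thus $\mathcal A_{\id}(\rho)$ is the unit ball of $\Alg\rho$.

\begin{lemma}\label{lem:open}
Let $u,w:R(L)\to H$ be continuous and let $\varepsilon>0$. Then the set
$$
\bigl\{\rho\in R(L):|\langle Tu(\rho),w(\rho)\rangle|<\varepsilon
\text{ for all }T\in\mathcal A_\kappa(\rho)\bigr\}
$$
is open. Moreover, the transitive representations form a $G_\delta$ subset of
$R(L)$.
\end{lemma}
\begin{proof}
Since $\mathcal B$ is bounded, the function
$(\rho,T)\mapsto\langle Tu(\rho),w(\rho)\rangle$ is continuous on
$R(L)\times\mathcal B$ for all continuous $u$ and $w$. The condition
$T\in\mathcal A_\kappa(\rho)$ says that
$\langle Tp_{\rho(s)}\xi,(1-p_{\rho(\kappa(s))})\eta\rangle=0$ for all $s\in L$
and $\xi,\eta\in H$, so it is a closed condition on $(\rho,T)$. The complement
of the set in the statement is therefore the projection to $R(L)$ of a closed
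subset of $R(L)\times\mathcal B$. It is closed because $\mathcal B$ is compact.

An operator $T$ is scalar if and only if $\langle Tu,w\rangle=0$ for all
orthogonal pairs $(u,w)$. It suffices to test a countable dense set of such
pairs. Hence the second assertion follows from the first, applied to constant
functions and $\varepsilon=1/j$.
\end{proof}

\begin{lemma}\label{lem:scalar}
Suppose that $L$ is not weakly split and that $y$ is a coatom of $L$. Then a
generic $\rho\in R(L)$ has the following property: for every $T\in\Alg\rho$
there is $\lambda\in\CC$ with $(T-\lambda)H\subseteq\rho(y)$.
\end{lemma}
\begin{proof}
Fix $u,w\in H$. For $\rho\in R(L)$ write $q=1-p_{\rho(y)}$ and
$$
w_\rho=\|qu\|^2\,qw-\langle qw,qu\rangle\,qu.
$$
This vector depends continuously on $\rho$, and it is orthogonal to $\rho(y)$
and to $u$. By Lemma~\ref{lem:open}, the set $O(u,w,\varepsilon)$ of all $\rho$
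such that $|\langle Tu,w_\rho\rangle|<\varepsilon$ for every
$T\in\mathcal A_{\id}(\rho)$ is open. We show that it is dense.

Let $\rho$ be free, with vectors $e_i$ and labels $z_i$. Let $F$ and $W$ be
given, with $y\in F$ and $u,w\in W$. Then $w_\rho\in W$. Choose a unit vector
$g\perp W$ and define
$$
\rho_t(s)=
\begin{cases}
\rho(s)&\text{if }s<y,\\
\rho(y)+\CC(g+tu)&\text{if }s=y,\\
\rho(s)+\CC g&\text{if }s\nleq y.
\end{cases}
$$
Since $y\neq0$ and the only element strictly above $y$ is $1$, this is a
representation. The family $(\rho_t)$ is an $(F,W)$-deformation of $\rho$.

We claim that
$$
\bigcap_{s\nleq y}\rho_t(s)=\CC g.
$$
By (\ref{eq:nonsplit}) with $n=1$ and $m=y$, some $s\neq1$ occurs in this
intersection. So each vector in it is a linear combination of
$g,e_1,\dots,e_k$. By (\ref{eq:nonsplit}) with $n=z_i$ and $m=y$, there is
$s\nleq y$ with $z_i\nleq s$, and hence the coefficient of $e_i$ is zero. This
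proves the claim.

It follows that every $T\in\Alg\rho_t$ leaves invariant the subspace
$$
\rho_t(y)+\CC g=\rho(y)+\CC u+\CC g.
$$
This subspace contains $u$ and is orthogonal to $w_\rho$. Hence
$\langle Tu,w_\rho\rangle=0$, and for $T\in\mathcal A_{\id}(\rho_t)$ we get
$$
|\langle Tu,w_{\rho_t}\rangle|\leq\|u\|\,\|w_{\rho_t}-w_\rho\|.
$$
The right-hand side tends to $0$, because $y\in F$ and $u,w\in W$. Thus
$\rho_t\in O(u,w,\varepsilon)$ for small $t$.

Now let $\rho$ belong to $O(u,w,1/j)$ for all $j\geq1$ and all $u,w$ in a
countable dense subset of $H$, and let $T\in\Alg\rho$. By scaling and
continuity, $\langle Tu,w_\rho\rangle=0$ for all $u,w\in H$. If $u$ and $w$ are
orthogonal vectors in $\rho(y)^\perp$, then $w_\rho=\|u\|^2w$, so
$\langle Tu,w\rangle=0$. The compression of $T$ to $\rho(y)^\perp$ is therefore
a scalar $\lambda$. As $\rho(y)$ is invariant under $T$, the range of
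$T-\lambda$ lies in $\rho(y)$.
\end{proof}

\begin{lemma}\label{lem:zero}
Suppose that $L$ is not weakly split. Let $y\neq1$ and put
$\kappa(s)=s\wedge y$. Then $\mathcal A_\kappa(\rho)=\{0\}$ for a generic
$\rho\in R(L)$.
\end{lemma}
\begin{proof}
Fix $u,w\in H$. By Lemma~\ref{lem:open} and the separability of $H$, it is
enough to show that the representations $\sigma$ with $\langle Tu,w\rangle=0$
for all $T\in\mathcal A_\kappa(\sigma)$ are dense.

Let $\rho$ be free, with vectors $e_1,\dots,e_k$ and labels $z_1,\dots,z_k$. Let
$F$ and $W$ be given, with $y\in F$ and $u,w\in W$. For each $i$, apply
(\ref{eq:nonsplit}) with $n=z_i$ and with every $m\in F\setminus\{1\}$. This
gives a finite set $S_i\subseteq L\setminus\{0,1\}$ such that
\begin{enumerate}
\item[(S1)] $z_i\nleq s$ for all $s\in S_i$;
\item[(S2)] no element of $F\setminus\{1\}$ is an upper bound of $S_i$.
\end{enumerate}
By (S2), we can pick $s_i\in S_i$ with $s_i\nleq y$. Choose an orthonormal
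family in $W^\perp$ consisting of vectors $g_{i,s}$, where $1\leq i\leq k$ and
$s\in S_i\setminus\{s_i\}$. Define the remaining vectors $g_{i,s_i}$, which
depend on $t$, by the equations
\begin{equation}\label{eq:sum}
\sum_{s\in S_i}g_{i,s}=tu.
\end{equation}
For $x\neq1$ put
$$
\rho_t(x)=\rho(x)+\spn\{g_{i,s}:1\leq i\leq k,\ s\in S_i,\ s\leq x\}.
$$
This defines a representation $\rho_t$.

At $t=0$ all the vectors $g_{i,s}$ lie in $W^\perp$, and every linear relation
between them is a combination of the relations (\ref{eq:sum}). If
$x\in F\setminus\{1\}$, then by (S2) the vectors added to $\rho(x)$ omit at
least one $g_{i,s}$ for each $i$. So their limits are linearly independent, and
$(\rho_t)$ is an $(F,W)$-deformation of $\rho$.

If $x\leq y$, then no $g_{i,s_i}$ is added to $\rho(x)$. Therefore
\begin{equation}\label{eq:below}
p_W\rho_t(x)=\rho(x)\quad\text{for all }x\leq y.
\end{equation}
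Let $t>0$ and $T\in\mathcal A_\kappa(\rho_t)$. Since $Tu\in\rho_t(y)$, the
vector $p_WTu$ is a linear combination of $e_1,\dots,e_k$. Fix $i$. For
$s\in S_i$ we have $Tg_{i,s}\in\rho_t(s\wedge y)$, so (\ref{eq:below}) and (S1)
give
$$
p_WTg_{i,s}\in\rho(s\wedge y)\subseteq\spn\{e_j:j\neq i\}.
$$
Summing over $s\in S_i$ and using (\ref{eq:sum}), we see that the coefficient of
$e_i$ in $p_WTu$ is zero. This holds for every $i$. Hence $p_WTu=0$, and so
$\langle Tu,w\rangle=0$.
\end{proof}

\begin{theorem}\label{thm:transitive}
For a countable lattice $L$, the following are equivalent.
\begin{enumerate}
\item[(a)] $L$ is isomorphic to a transitive sublattice of $\Cl(V)$ for some
Hilbert space $V$ of dimension at least two.
\item[(b)] $L$ is not weakly split.
\item[(c)] A generic $\rho\in R(L)$ is a lattice embedding with transitive
image.
\end{enumerate}
\end{theorem}
\begin{proof}
By Baire's theorem, (c) implies (a).

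To see that (a) implies (b), let $\rho:L\to\Cl(V)$ be an embedding, and suppose
that $n$ and $m$ witness that $L$ is weakly split. Choose nonzero vectors
$u\in\rho(n)$ and $w\in\rho(m)^\perp$. The operator
$\xi\mapsto\langle\xi,w\rangle u$ annihilates $\rho(s)$ if $s\leq m$, and its
range lies in $\rho(s)$ if $n\leq s$. So it belongs to $\Alg\rho(L)$. It has
rank one, hence it is not scalar.

Assume (b). By Theorem~\ref{thm:embedding}, we need only prove that a generic
$\rho$ is transitive. We distinguish three cases.

\emph{Case 1: $L$ has a coatom $y$.} A generic $\rho$ preserves meets and
satisfies the conclusions of Lemmas~\ref{lem:scalar} and~\ref{lem:zero}. Let
$T\in\Alg\rho$ and choose $\lambda$ with $(T-\lambda)H\subseteq\rho(y)$. For
every $s\in L$,
$$
(T-\lambda)\rho(s)\subseteq\rho(s)\cap\rho(y)=\rho(s\wedge y).
$$
By Lemma~\ref{lem:zero}, applied to a small multiple of $T-\lambda$, we get
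$T=\lambda$.

\emph{Case 2: $L$ has an atom.} Then Case 1 applies to $L^\op$. Since
$\Alg\rho^\perp$ consists of the adjoints of the members of $\Alg\rho$, a
generic $\rho\in R(L)$ is transitive.

\emph{Case 3: $L$ has no atom.} By Lemma~\ref{lem:open}, it suffices to find a
transitive representation in each $U(\rho,F,W,\delta)$. We may assume that $F$
contains an element other than $0$ and $1$. Let $y$ be maximal in
$F\setminus\{1\}$, so that $y\neq0$, and put
$$
L_y=L\setminus\{s:y<s<1\}.
$$
This set contains $F\cup\{0,1\}$ and is closed under meets. Two of its elements
have a least upper bound in $L_y$: it is their join in $L$ if that join belongs
to $L_y$, and it is $1$ otherwise. So $L_y$ is a lattice, and $y$ is one of its
coatoms.

Let us check that $L_y$ is not weakly split. Suppose that $n\neq0$ and $m\neq1$
are elements of $L_y$ such that every element of $L_y$ is above $n$ or below
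$m$. Then every element of $L$ is above $n\wedge y$ or below $m$, and (b) forces
$n\wedge y=0$. In particular $n\nleq y$, so $y\leq m$, which means that $m=y$.
As $L$ has no atom, there is $r\in L$ with $0<r<n$. From $r\wedge y=0$ we see
that $r$ is incomparable with $y$. Thus $r$ belongs to $L_y$ and is neither
above $n$ nor below $m$, a contradiction.

By Case 1, the transitive representations are dense in $R(L_y)$. Choose one of
them, $\sigma$, in $U(\rho|_{L_y},F,W,\delta)$, and extend it to $L$ by putting
$\sigma(s)=H$ for $y<s<1$. The extension is isotone and transitive, and it lies
in $U(\rho,F,W,\delta)$.
\end{proof}

For a finite lattice, condition (b) can be read off from the order relation, and
the transitive realization is automatically a complete sublattice of $\Cl(H)$.
We close with some lattices to which the theorem applies.

\begin{corollary}
Each of the following lattices is isomorphic to a transitive sublattice of
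$\Cl(H)$.
\begin{enumerate}
\item[(a)] The lattice of subspaces of a finite vector space of dimension at
least two.
\item[(b)] The countable atomless Boolean algebra.
\item[(c)] Two chains of type $\omega+1$ with their bounds identified. In
particular, the union of two increasing sequences of closed subspaces can be
transitive.
\item[(d)] Any countable lattice with at least three elements, after adjoining
two new elements that are comparable only with the bounds.
\end{enumerate}
\end{corollary}
\begin{proof}
We verify (\ref{eq:nonsplit}); let $n\neq0$ and $m\neq1$. In (a), at least two
one-dimensional subspaces lie outside $m$, and at most one of them is above $n$.
In (b), split the complement of $m$ into two disjoint nonzero parts. Neither is
below $m$, and at most one is above $n$. In (c), one of the two chains has no
element above $n$ other than $1$, and a sufficiently large element $s\neq1$ of
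that chain is not below $m$. In (d), let $s$ be a new element different from $n$
and $m$, if there is one. Otherwise $n$ and $m$ are the two new elements, and
any old element other than $0$ and $1$ will do.
\end{proof}

\end{document}
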